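# Exact exponents and absence of condensation in conserved mass aggregation with mass-dependent fragmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the steady state of a lattice model in which masses diffuse, merge on contact, and shed fragments of size $Am^\lambda$ at rate $\omega$, with $0<\lambda<1$. No mean-field or scaling assumption is made. We prove that there is no condensation at any fixed density $\rho$ in any dimension. On $N$ sites, an aggregate appears through a crossover at $\rho\sim N^{\lambda/(1-\lambda)}$. Far beyond the crossover, the background density is asymptotically $\omega A(\rho N)^\lambda/2$. In one and two dimensions, the mass distribution decays at least as fast as a stretched exponential, uniformly in $N$. In one dimension we find the order of every moment and the cutoff mass $\rho^{1/\lambda}$. For $\lambda<1/2$, the power law below this cutoff has the exact exponent $\tau=2-\lambda$.

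---

Steady states without detailed balance are rarely known explicitly. Their phase diagrams are therefore usually inferred from simulations and mean-field theory, and a slow crossover can be hard to tell from a true transition.

Condensation is a case in point. In a condensed phase, one site carries a finite fraction of a conserved mass. The phenomenon is well understood in the zero-range process, whose steady state factorizes [1]. Much less is known when whole clusters move as well.

The basic example of the second kind is the symmetric conserved-mass aggregation (SCA) model [2,3]. The mass of a site hops to a random neighbor at unit rate, and a single unit chips off at rate $\omega$. Below a critical density the single-site distribution $P(m)$ decays exponentially. Above it, a power law $m^{-\tau}$ coexists with an aggregate. Rajesh and Majumdar obtained the critical density $\sqrt{1+\omega}-1$ in every dimension from an exact two-point identity [4]. The transition is lost when the hopping rate decays as a power of the mass [5]. Later work has treated monotonicity and condensation on finite lattices [6], and transport coefficients for fragments of random size [7].

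Lee, Kwon and Kim let the fragment grow with its parent as $Am^\lambda$ [8]. Their simulations on rings of length $L$ showed an aggregate on top of a background with $\tau<2$. The background density, which they identified with the critical density, grew as $L^\beta$, with $\beta=0.11(3)$ for $\lambda=0.1$ and $\beta=0.25(5)$ for $\lambda=0.25$. They concluded that the transition vanishes as $L\to\infty$, and supported the same conclusion in higher dimensions by a mean-field argument. To our knowledge this has not been proved, and no formula for the exponents is known. In this paper we supply a proof, bound the tail of $P(m)$, and determine the exponents. The background density and the density needed for condensation turn out to have different exponents.

We work on a periodic $d$-dimensional lattice with $L\ge3$, $N=L^d$ sites and total mass $M=\rho N$. Masses may be real or integer. At unit rate a site sends its whole mass $m$ to a uniformly chosen neighbor, and at rate $\omega>0$ it sends a fragment $g(m)$. We assume that $g(m)$ and $m-g(m)$ are nonnegative and nondecreasing, and that $g(m)/m^\lambda\to A>0$ as $m\to\infty$, with $0<\lambda<1$. This covers $\min(m,Am^\lambda)$ and, for integer masses, its integer part.

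A fixed sequence of hops takes every configuration to the one with all mass at the origin. The steady state is therefore unique, attracts every initial state, and has the symmetries of the lattice. We write $\langle\cdot\rangle$ for steady-state averages, $\|X\|_p=\langle|X|^p\rangle^{1/p}$, and $m_{\max}$ for the largest mass. Positive constants $c,C$ depend only on $d,\omega,g$ unless stated otherwise, and $\asymp$ means equality up to such constants. The function $h(m)=g(m)[m-g(m)]$ will recur, and our assumptions give

$$
g(m)\le Cm^\lambda,\qquad h(m)\le Cm^{1+\lambda},\qquad m^{1+\lambda}\le C[h(m)+1]. \tag{1}
$$

Finite-size effects are governed by the parameter

$$
u=\tfrac12\,\omega A\,(N-1)M^{\lambda-1}\asymp N^\lambda/\rho^{1-\lambda}. \tag{2}
$$

We shall prove four statements.

(i) *Let $d(1-\lambda)<2$, which always holds for $d=1,2$. Put $\nu=\lambda$ for $d\le2$ and $\nu=2-d(1-\lambda)$ for $d\ge3$. Put $\bar\rho=\max(\rho,1)$, $\ell_0=\bar\rho^{(1-\lambda)/\nu}$ and $m^*=\bar\rho\ell_0^d$, so that $m^*=\bar\rho^{1/\lambda}$ for $d=1$. There is $a=a(d,\lambda)>0$ such that, for all $L$, $\rho$ and $K\ge m^*$,*

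$$
\Pr(m>K)\le C\frac{\bar\rho}{m^*}\,e^{-c(K/m^*)^a},\qquad \langle m_{\max}\rangle\le Cm^*(\ln N)^{1/a}. \tag{3}
$$

(ii) *Let $d=1$, $\rho\ge1$ and $u\ge u_0$, where $u_0>0$ is arbitrary and the constants may depend on it. For each fixed $k\ge1$, with constants that also depend on $k$,*

$$
\langle m^k\rangle\asymp\rho^{1+(k-1)/\lambda}. \tag{4}
$$

*If $\lambda<1/2$, then*

$$
\Pr(m>K)\asymp K^{-(1-\lambda)}\qquad\text{for }1\le K\le c\rho^{1/\lambda}. \tag{5}
$$

*In this cumulative sense, $\tau=2-\lambda$. The lower bound in Eq. (5) holds for all $0<\lambda<1$.*

(iii) *In any dimension, along any sequence of systems with $M\to\infty$, the fraction $\langle m_{\max}\rangle/M$ tends to $1$ if and only if $u\to0$. It tends to $0$ if and only if $u\to\infty$. As $u\to0$,*

$$
\rho_{\rm bg}\equiv\frac{\langle M-m_{\max}\rangle}{N-1}=\frac{\omega A}{2}(\rho N)^\lambda\,[1+o(1)]. \tag{6}
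$$

(iv) *Drop the assumption $g(m)\sim Am^\lambda$. In any dimension, condensation occurs at some finite density if and only if $\min[g(m),m-g(m)]$ is bounded.*

We begin with the tail of $P(m)$, statement (i). The idea is that a heavy cluster dissolves before it can diffuse across a large box, so the mass in that box feels only a weak noise.

To measure this, attach tags to the mass. When an amount $\delta$ leaves a site of mass $m$, each tag there follows it independently with probability $\delta/m$. Place the tags independently with law $m_x/M$. Given the history of the masses, they then remain independent with law $m_x(t)/M$.

Each tag makes unbiased nearest-neighbor steps at a rate between $1$ and $1+\omega$. Two tags on different sites never jump together. Two tags on the same site separate at rate $2\omega h(m)/m^2$, in a uniformly random direction. Their difference is thus a time-changed simple random walk. Its jump rate is at most $2+2\omega$ everywhere and at least $2$ away from the origin.

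Extend the configuration periodically to $\mathbb Z^d$. With $\psi(x)=\exp(-\sqrt{1+|x|^2})$ and $\ell\ge1$, define

$$
Y_\ell=\sum_{x\in\mathbb Z^d}\psi(x/\ell)\,m_x,\qquad R_p(\ell)=1+\frac{\|Y_\ell\|_p}{\bar\rho\,\ell^d}.
$$

For $1\le\ell\le\ell'$ and $p\ge1$,

$$
R_p(\ell)\le(\ell'/\ell)^dR_p(\ell'),\qquad R_p(\ell')\le CR_p(\ell),\qquad \langle m^p\rangle\le\ell^{-d}(C\|Y_\ell\|_p)^p. \tag{7}
$$

The first inequality holds because $Y_\ell$ increases with $\ell$. The other two follow from translation invariance together with, respectively,

$$
\psi(x/\ell')\le C\ell^{-d}\sum_y\psi(y/\ell')\,\psi\big((x-y)/\ell\big),\qquad \sum_{|x|\le\ell}m_x^p\le(CY_\ell)^p .
$$

For $\ell\ge L$, mass conservation gives $R_p(\ell)\le C$.

Now let $\ell\le L$, and let $B$ be the box $|x|_\infty\le\ell$ on the torus. Start from any fixed configuration, and write $E$ for the expectation. The mean number of times two tags separate inside $B$ up to time $\ell^2$ is

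$$
2\omega M^{-2}\,E\int_0^{\ell^2}\sum_{x\in B}h(m_x)\,dt .
$$

By the exponential martingale bound, a tag starting at $y$ reaches $B$ within this time with probability at most $Ce^{-2|y|/\ell}$. The minimum of two probabilities is at most their geometric mean, so tags starting at $y$ and $y'$ both reach $B$ with probability at most $Ce^{-(|y|+|y'|)/\ell}$. From then on, the number of separations is at most the number of departures from the origin of a unit-rate walk run for time $(2+2\omega)\ell^2$. Its mean is at most $C\gamma_\ell$, where $\gamma_\ell=\ell$, $1+\ln\ell$ and $1$ for $d=1$, $d=2$ and $d\ge3$. Summing over $y,y'$ with weights $m_ym_{y'}/M^2$ gives

$$
E\int_0^{\ell^2}\sum_{x\in B}h(m_x)\,dt\le C\gamma_\ell\,Y_\ell(0)^2. \tag{8}
$$

The Garsia–Neveu lemma [9] turns Eq. (8) into a bound on all moments. It concerns a continuous increasing adapted process $J_t$ with $J_0=0$. If $E[J_T-J_t|\mathcal F_t]\le E[Z|\mathcal F_t]$ at all stopping times $t\le T$, then $\|J_T\|_q\le q\|Z\|_q$ for $q\ge1$. By the Markov property, the lemma applies in the steady state to the integral in Eq. (8), with $Z=C\gamma_\ell\sup_{t\le\ell^2}Y_\ell(t)^2$.

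To remove the supremum, let $\Delta f(x)=(2d)^{-1}\sum_{y\sim x}[f(y)-f(x)]$. The drift of $m_x$ is $\Delta[m+\omega g(m)]_x$, and $|\Delta\psi(x/\ell)|\le C\ell^{-2}\psi(x/\ell)$. Hence $e^{Ct/\ell^2}Y_\ell(t)$ is a submartingale, and Doob's inequality gives $\|\sup_{t\le\ell^2}Y_\ell\|_{2q}\le C\|Y_\ell\|_{2q}$. Using Eq. (1) and $\ell^{d+2}\le\gamma_\ell\ell^{2d}$, we obtain

$$
\Big\|\int_0^{\ell^2}\sum_{x\in B}m_x^{1+\lambda}\,dt\Big\|_q\le Cq\,\gamma_\ell\,(\bar\rho\ell^d)^2R_{2q}(\ell)^2 .
$$

The strength of the noise in the box is $V_\ell=\int_0^{\ell^2}\sum_{x\in B}m_x^2\,dt$. Apply the Cauchy–Schwarz inequality to $m^2=m^{(1+\lambda)/2}m^{(3-\lambda)/2}$, and use $\sum_Bm_x^{3-\lambda}\le CY_\ell^{3-\lambda}$. Our choice of $\nu$ and $\ell_0$ ensures that $\gamma_\ell\ell^{-2}(\bar\rho\ell^d)^{1-\lambda}\le C(\ell_0/\ell)^\nu$. Therefore

$$
\|V_\ell\|_q\le Cq^{1/2}\,\bar\rho^{2}\ell^{2d+2}\,(\ell_0/\ell)^{\nu/2}R_{3q}(\ell)^{5/2}. \tag{9}
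$$

The condition $d(1-\lambda)<2$ serves only to make $\nu$ positive.

We next express the smoothed density in terms of this noise. Let $w_t(x)$ be the kernel of $e^{t\Delta}$ on the torus, and let $|\nabla w_t(x)|=\max_{y\sim x}|w_t(y)-w_t(x)|$. We use the standard random-walk bounds

$$
|\nabla w_t(x)|\le
\begin{cases}
Ct^{-(d+1)/2}e^{-|x|/\sqrt t}, & 1\le t\le4L^2,\\
CL^{-d-1}e^{-ct/L^2}, & t\ge L^2,
\end{cases} \tag{10}
$$

and $w_{\ell^2}\ge c\ell^{-d}$ on $B$. For the stationary process, define the fields $U=w_{\ell^2}*m$ and $F=w_{\ell^2}*g(m)$. Covering $\mathbb Z^d$ by boxes gives $\|Y_\ell\|_p\le C\ell^d\|U\|_p$. Jensen's inequality gives $F\le CU^\lambda$.

Apply Dynkin's formula to $\sum_xw_{\ell^2-s}(x)m_x(s)$ on $-T\le s\le0$. The drift due to whole-mass hops cancels the time derivative of $w$. Letting $T\to\infty$,

$$
U(0,0)=\rho+\omega\int_0^\infty\sum_x\Delta w_t(x)\,F(x,-t)\,dt+\mathcal M, \tag{11}
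$$

where $\mathcal M$ is the final value of a martingale. Its predictable quadratic variation $\mathcal Q$ satisfies

$$
\mathcal Q\le(1+\omega)\int_0^\infty\sum_x|\nabla w_{\ell^2+t}(x)|^2\,m_x(-t)^2\,dt .
$$

The integral in Eq. (11) is a singular integral. For $p\ge2$ it obeys

$$
\Big\|\int_0^\infty\sum_x\Delta w_t(x)F(x,-t)\,dt\Big\|_p\le Cp\,\|F\|_p\le Cp\,\|U\|_p^\lambda . \tag{12}
$$

To see this, consider the infinite-lattice kernel $e^{-\epsilon t}\Delta w_t(x)1_{t>0}$ on $\mathbb Z^d\times\mathbb R$, with $0<\epsilon\le1$. Its Fourier transform is $-\Lambda(\xi)/[\Lambda(\xi)+\epsilon+is]$, where $\Lambda\ge0$ is the symbol of $-\Delta$, and so has modulus at most one. Put $r=1+|x|+\sqrt{|t|}$. Apart from a bounded jump at $t=0$, $|x|\le1$, the kernel, its spatial differences and its time derivative are $O(r^{-d-2})$, $O(r^{-d-3})$ and $O(r^{-d-4})$, uniformly in $\epsilon$.

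The Calderón–Zygmund theorem for the parabolic metric [10] then gives a uniform weak $(1,1)$ bound. By Marcinkiewicz interpolation and duality, the convolution has $L^p$ norm at most $Cp$ for $p\ge2$. The transference principle [11] states that an integrable kernel satisfies the same bound when it acts on a stationary random field. We apply it to the periodic extension of $F$. The limit $\epsilon\to0$ is allowed by Eq. (10), and gives Eq. (12).

For the martingale we use the Burkholder–Rosenthal inequality,

$$
\|\mathcal M\|_p\le Cp\left(\|\mathcal Q\|_{p/2}^{1/2}+\|\mathcal J\|_p\right),
$$

where $\mathcal J$ is the size of the largest jump. The stated growth of the constant follows from Ref. [12]. The discrete-time statement there extends to our process by refining the time step, since masses and rates are bounded on a finite lattice.

Take $p\ge4$. In the bound on $\mathcal Q$, split the range of $\ell^2+t$ into intervals $[\ell'^2,4\ell'^2)$ with $\ell'=2^j\ell\le L$. Split what remains into intervals of length $L^2$, for which we set $\ell'=L$. Cover each piece by space-time boxes of radius $\ell'$ and duration $\ell'^2$. By Eq. (10) and stationarity, scale $\ell'$ contributes at most $C\ell'^{-2d-2}\|V_{\ell'}\|_{p/2}$ to the norm. By Eqs. (7) and (9) these contributions sum geometrically, giving

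$$
\|\mathcal Q\|_{p/2}\le Cp^{1/2}\bar\rho^2(\ell_0/\ell)^{\nu/2}R_{2p}(\ell)^{5/2}.
$$

We bound $\mathcal J^p$ by the sum of the $p$th powers of all the jumps. Equations (7) and (10) then give

$$
\|\mathcal J\|_p^p\le(1+\omega)\langle m^p\rangle\int_{\ell^2}^\infty\sum_x|\nabla w_t(x)|^p\,dt\le\ell^{2-p}\,[C\bar\rho R_p(\ell)]^p ,
$$

and here $\ell^{2/p-1}\le(\ell_0/\ell)^{\nu/4}$ because $\nu<2$.

Insert these estimates into Eq. (11). With $\kappa=1/(1-\lambda)$, Young's inequality gives $Cp\|U\|_p^\lambda\le\frac12\|U\|_p+C'p^\kappa$. The first term can be moved to the left, since $U\le M$. We arrive at

$$
R_p(\ell)\le C_1p^\kappa+C_1p^2(\ell_0/\ell)^{\nu/4}R_{2p}(\ell)^2. \tag{13}
$$

We enlarge $C_1$ so that also $R_p(\ell)\le C_1$ for all $\ell\ge L$.

Equation (13) bounds each moment by a higher one, but it closes by induction downward from the system size. Set $b=4(2+\kappa)/\nu$, $\ell(p)=H\ell_0p^b$ with $H\ge1$, and $r_p=p^{-\kappa}R_p(\ell(p))$. By Eq. (7), $R_{2p}(\ell(p))\le2^{bd}(2p)^\kappa r_{2p}$. The powers of $p$ in Eq. (13) then cancel, leaving

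$$
r_p\le C_1+C_2H^{-\nu/4}r_{2p}^2,\qquad C_2=4^{bd+\kappa}C_1 .
$$

Choose $H$ with $4C_1C_2H^{-\nu/4}\le1$. Then $r_{2p}\le2C_1$ implies $r_p\le2C_1$. For large $j$ we have $\ell(2^jp)\ge L$, and hence $r_{2^jp}\le C_1$. Thus $r_p\le2C_1$ for every $p\ge4$.

Since $Y_{\ell_0}\le Y_{\ell(p)}$, it follows that $\|Y_{\ell_0}\|_p\le Cp^{1/a}m^*$ with $1/a=\kappa+bd$. Monotonicity of the norms extends this to $p\ge1$. Equation (7) now yields

$$
\langle m^p\rangle\le\frac{\bar\rho}{m^*}\,\big(Cp^{1/a}m^*\big)^p\qquad(p\ge1). \tag{14}
$$

The first part of Eq. (3) is Markov's inequality with $p=\max\{1,[K/(eCm^*)]^a\}$. The second follows from $\langle m_{\max}\rangle\le(N\langle m^p\rangle)^{1/p}$ with $p=\ln N$. This proves (i).

For the remaining statements we need a sum rule, which extends the identity of Rajesh and Majumdar [4] from unit fragments to any $g$. Let $G$ be an even solution of $-\Delta G=\delta_0-1/N$ on the torus, and consider $\sum_{x,y}G(x-y)m_xm_y$. Moving an amount $\delta$ from $x$ to a random neighbor changes this sum, on average, by $2\delta(\rho-m_x)+2\delta^2(1-1/N)$. We add the contributions of $\delta=m_x$ at rate $1$ and $\delta=g(m_x)$ at rate $\omega$. The total has zero steady-state mean, which rearranges to

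$$
\omega(N-1)\langle h(m)\rangle=\big\langle[m+\omega g(m)]\,(M-m)\big\rangle . \tag{15}
$$

We turn to the moments and the exponent $\tau$ on a ring, statement (ii). Here $m^*=\rho^{1/\lambda}$, and $u\ge u_0$ implies $M^{1-\lambda}\le CL$. Equations (1) and (15) give

$$
L\rho^2\le\langle m^2\rangle+CL\langle m^{1+\lambda}\rangle\le(M^{1-\lambda}+CL)\langle m^{1+\lambda}\rangle ,
$$

so $\langle m^{1+\lambda}\rangle\ge c\rho^2$. Masses up to $c_0m^*$ contribute at most $c_0^\lambda\rho^2$ to this moment, which is less than half of it for a small constant $c_0\le1$. Also $\langle m^{2+2\lambda}\rangle\le C\rho^3m^*$ by Eq. (14). The Cauchy–Schwarz inequality then gives

$$
\Pr(m>c_0m^*)\ge c\rho/m^*=c\,(m^*)^{\lambda-1}. \tag{16}
$$

Equations (14) and (16) prove Eq. (4).

To extend Eq. (16) to smaller masses we use monotonicity, as noted for unit fragments in Ref. [6]. Since $g$ and $m-g$ are nondecreasing, two ordered configurations driven by the same clocks stay ordered. Hence $\Pr(m>K)$ is nondecreasing in $\rho$ at fixed $L$.

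Given $1\le K\le c_0\rho^{1/\lambda}$, let $\rho'$ be the smallest allowed density with $c_0\rho'^{1/\lambda}\ge K$. Then $1\le\rho'\le\rho$ and $\rho'\le2(K/c_0)^\lambda$. Lowering the density increases $u$, so Eq. (16) applies at $\rho'$. This gives $\Pr(m>K)\ge cK^{\lambda-1}$.

For the upper bound, let $S_n=m_1+\dots+m_n$, $g_n=g(m_n)$ and $W_n=\langle e^{-S_n/K}\rangle$, with $S_0=0$. Such interval generating functions were treated in Ref. [4] with a factorization ansatz, which we do not need. For $1\le n<L$, stationarity and reflection symmetry give

$$
W_{n+1}-2W_n+W_{n-1}+\omega\big\langle e^{-(S_n+g_{n+1})/K}+e^{-(S_n-g_n)/K}-2e^{-S_n/K}\big\rangle=0 .
$$

Define $I_n=W_{n-1}-W_n+\omega\langle e^{-S_{n-1}/K}(1-e^{-g_n/K})\rangle$ for $1\le n\le L$. The last equation becomes

$$
I_n-I_{n+1}=\omega\big\langle e^{-S_{n-1}/K}(1-e^{-g_n/K})(1-e^{-(m_n-g_n)/K})\big\rangle\ge0 . \tag{17}
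$$

Because $g_n\le m_n$, we have $I_n\le(1+\omega)(W_{n-1}-W_n)$. The $I_n$ therefore decrease and sum to at most $1+\omega$, so $I_n\le(1+\omega)/n$. At the other end, $I_1\ge1-W_1\ge(1-e^{-1})\Pr(m>K)$.

Fix $H\ge1$. In Eq. (17), masses $m_n\le HK$ contribute at most $CH^\lambda K^{\lambda-1}(W_{n-1}-W_n)$. Larger masses contribute at most $CK^{-1}\langle m^\lambda1_{m>HK}\rangle$. For $1\le K\le M$, we sum the increments from $I_1$ to $I_n$ with $n=\min(L,\lceil K^{1-\lambda}\rceil)\asymp K^{1-\lambda}$. The result is

$$
K^{1-\lambda}\Pr(m>K)\le CH^\lambda+CK^{1-2\lambda}\langle m^\lambda1_{m>HK}\rangle .
$$

Let $\sigma$ be the supremum of the left side over $K\ge1$. It is finite, since the left side vanishes for $K\ge M$. If $\lambda<1/2$, integration by parts gives $\langle m^\lambda1_{m>HK}\rangle\le C\sigma(HK)^{2\lambda-1}$. Hence

$$
\sigma\le CH^\lambda+CH^{2\lambda-1}\sigma .
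$$

Taking $H$ large gives $\sigma\le C$, which completes the proof of (ii).

We next locate the onset of condensation in a finite system of any dimension, statement (iii). Let $z=m_{\max}/M$ and $D=1-\sum_x(m_x/M)^2$. Since $z^2\le\sum_x(m_x/M)^2\le\min[z,\,z^2+(1-z)^2]$, we have

$$
1-z\le D\le2(1-z),\qquad 2(1-z)-D\le2D^2. \tag{18}
$$

Summed over sites, Eq. (15) reads

$$
\frac{2u}{A}\Big\langle\sum_x\frac{h(m_x)}{M^{1+\lambda}}\Big\rangle=\langle D\rangle+\frac{\omega}{M^2}\Big\langle\sum_xg(m_x)(M-m_x)\Big\rangle . \tag{19}
$$

The right side lies between $\langle D\rangle$ and $(1+\omega)\langle D\rangle$. By Eq. (1), the sum on the left lies between $cz^{1+\lambda}-M^{-1-\lambda}$ and $Cz^\lambda$. Jensen's inequality then gives

$$
1-\langle z\rangle\le Cu\langle z\rangle^\lambda,\qquad u\big(c\langle z\rangle^{1+\lambda}-M^{-1-\lambda}\big)\le C\big(1-\langle z\rangle\big).
$$

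These two inequalities imply both equivalences in (iii). In particular, at any fixed $u>0$ the largest cluster holds on average a fraction of the mass bounded away from $0$ and $1$. No finite value of $u$ separates a fluid phase from a condensed one.

Equation (19) also gives $\langle D\rangle\le Cu$. To obtain the amplitude in Eq. (6), we must rule out a significant contribution from rare states with two macroscopic clusters. Take two pairs of tags. Then $\langle D^2\rangle$ is the stationary probability that both pairs are separated, and it equals the rate of entering this event times the mean duration of a visit.

Given the masses, one pair separates at rate $2\omega\sum_xh(m_x)/M^2\le CM^{\lambda-1}$. Both pairs separate in the same move at rate $\omega\sum_x[2h(m_x)/M^2]^2\le CM^{2\lambda-2}$. By conditional independence of the tags, the entrance rate is at most $CM^{\lambda-1}\langle D\rangle+CM^{2\lambda-2}$.

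A visit ends no later than the reunion of a pair that has just separated. Simple random walk on the torus has mean return time $N$, so this takes $N-1$ steps on average, made at rate at least $2$. Therefore

$$
\langle D^2\rangle\le Cu\langle D\rangle+Cu^2\le Cu^2 .
$$

By Eq. (18), $\langle D\rangle=2\langle1-z\rangle+O(u^2)$.

Now let $u\to0$, which forces $M\to\infty$ and $z\to1$ in probability. By bounded convergence, the left side of Eq. (19) is $2u[1+o(1)]$. In the last term of Eq. (19), the heaviest site contributes $O(uM^{\lambda-1})$. By Jensen's inequality and $\rho_{\rm bg}\le CM^\lambda$, the other sites contribute at most

$$
CM^{-1}(N-1)\rho_{\rm bg}^\lambda=O(uM^{\lambda^2-\lambda}).
$$

Both contributions are $o(u)$. Thus $\langle1-z\rangle=u[1+o(1)]$, which is Eq. (6).

These results clarify the scaling relations $\beta=\phi(2-\tau)$ and $\phi(\tau-1)=1$ used in Ref. [8], where $L^\phi$ is the cutoff mass. On a ring, the crossover $u\asymp1$ occurs at $\rho\asymp L^{\lambda/(1-\lambda)}$, and there $m^*\asymp L^{1/(1-\lambda)}$. For $\lambda<1/2$ we therefore have

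$$
\beta=\frac{\lambda}{1-\lambda},\qquad\phi=\frac1{1-\lambda},\qquad\tau=2-\lambda , \tag{20}
$$

and both relations hold.

The simulations of Ref. [8] probe a different regime. With $A=1$, $\omega=0.1$, $\rho=20$ and $L\le2048$, Eq. (2) gives $u<0.04$ for both values of $\lambda$. The quantity measured there is the background density, for which Eq. (6) gives growth as $L^\lambda$ while $u$ remains small. This agrees with the reported slopes $0.11(3)$ and $0.25(5)$. The scaling relations, however, require the crossover exponent $\lambda/(1-\lambda)$. The values $\tau=1.91$ and $1.80$ inferred from those slopes should thus be replaced by $1.9$ and $1.75$.

Finally we prove (iv), using only Eq. (15). Let $\tilde g=\min(g,m-g)$, so that $m\tilde g/2\le h\le m\tilde g$. The right side of Eq. (15) is at most $(1+\omega)N\rho^2$. Since $\tilde g$ is nondecreasing,

$$
\langle m\,1_{m>K}\rangle\le\frac{4(1+\omega)\rho^2}{\omega\,\tilde g(K)} \tag{21}
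$$

for every $L$ and $d$. If $\tilde g$ is unbounded, the density carried by clusters heavier than $K$ vanishes as $K\to\infty$, uniformly in the system size. Hence $\langle z\rangle\to0$ as $L\to\infty$ at every fixed density. This covers all $0<\lambda<1$, and also fragments that grow arbitrarily slowly.

If instead $\tilde g\le g_0$ for a constant $g_0$, Eq. (15) gives $\langle m^2\rangle\ge N\rho(\rho-\omega g_0)$. Then

$$
\langle z\rangle\ge\frac{\langle m^2\rangle}{N\rho^2}\ge1-\frac{\omega g_0}{\rho},
$$

so an aggregate is present whenever $\rho>\omega g_0$.

In summary, fragments of size $Am^\lambda$ remove the condensation transition of the SCA model in every dimension. What remains is a crossover at $\rho\sim N^{\lambda/(1-\lambda)}$, far beyond which the background obeys Eq. (6). At fixed density in one and two dimensions, all moments of $P(m)$ stay bounded as $L\to\infty$, and the largest cluster grows at most as a power of $\ln L$. On a ring the cutoff mass is of order $\rho^{1/\lambda}$, and $\tau=2-\lambda$ for $\lambda<1/2$. We have not shown that the tail is purely exponential. The tail bound for $\lambda\le1-2/d$, and the value of $\tau$ for $\lambda\ge1/2$ or $d\ge2$, also remain open.

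---

[1] M. R. Evans and T. Hanney, J. Phys. A **38**, R195 (2005).

[2] S. N. Majumdar, S. Krishnamurthy, and M. Barma, Phys. Rev. Lett. **81**, 3691 (1998); J. Stat. Phys. **99**, 1 (2000).

[3] For an earlier rate-equation version, see P. L. Krapivsky and S. Redner, Phys. Rev. E **54**, 3553 (1996).

[4] R. Rajesh and S. N. Majumdar, Phys. Rev. E **63**, 036114 (2001), cond-mat/0009110.

[5] R. Rajesh, D. Das, B. Chakraborty, and M. Barma, Phys. Rev. E **66**, 056104 (2002), cond-mat/0207055.

[6] T. Rafferty, P. Chleboun, and S. Grosskinsky, *Monotonicity and condensation in homogeneous stochastic particle systems*, arXiv:1505.02049.

[7] S. Chakraborti, T. Chakraborty, A. Das, R. Dandekar, and P. Pradhan, *Transport and fluctuations in mass aggregation processes: mobility-driven clustering*, arXiv:2010.02879.

[8] D.-J. Lee, S. Kwon, and Y. Kim, *Conserved mass aggregation model with mass-dependent fragmentation*, arXiv:0712.3622.

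[9] C. Dellacherie and P.-A. Meyer, *Probabilities and Potential B* (North-Holland, Amsterdam, 1982), Chap. VI.

[10] R. R. Coifman and G. Weiss, *Analyse Harmonique Non-Commutative sur Certains Espaces Homogènes*, Lecture Notes in Mathematics Vol. 242 (Springer, Berlin, 1971), Chap. III.

[11] R. R. Coifman and G. Weiss, *Transference Methods in Analysis*, CBMS Regional Conference Series No. 31 (American Mathematical Society, Providence, 1977).

[12] P. Hitczenko, Ann. Probab. **18**, 1656 (1990).
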